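# Derandomizing Strategies against Weak Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the synthesis of pure strategies in stochastic games in which the system observes everything and the adversary has partial observation. Chatterjee and Doyen gave non-elementary procedures for positive and for almost-sure reachability, and the complexity of both problems has remained open. We settle both: positive reachability is ACKERMANN-complete, whereas almost-sure reachability is EXPTIME-complete. Our algorithms extend to games in which both players have partial observation, provided that the system sees the adversary's moves. There, the two problems are ACKERMANN-complete and 2EXPTIME-complete. We also determine the memory requirements, which corrects the published bounds, and show that the related three-player games with a weak adversary are undecidable for Büchi and co-Büchi objectives. The proofs parallel an idea from HyperQPTL synthesis: a quantified sequence can be traded for a quantified branch of the strategy tree.

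## 1 Introduction

Stochastic games with partial observation model a system that interacts with an adversary and with chance. The basic questions are whether the system can reach a target set $T$ *positively* (with nonzero probability) or *almost surely*. For randomized strategies, these problems are EXPTIME-complete and 2EXPTIME-complete, respectively [2].

An implementation without its own source of randomness needs a *pure* strategy. The difference is one of quantification. A randomized system can give positive probability to every finite sequence of actions, so it wins positively iff

$$\forall \tau.\ \exists u.\ \exists \pi\in \mathit{Paths}(u,\tau).\ \pi \text{ visits } T, \tag{1}$$

where $\tau$ ranges over adversary strategies and $u$ over action sequences. A pure system has to satisfy

$$\exists \sigma.\ \forall \tau.\ \exists \pi\in \mathit{Paths}(\sigma,\tau).\ \pi \text{ visits } T. \tag{2}$$

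Pure strategies are well understood if the adversary is at least as informed as the system [3,5,6]. In the opposite case, the system can exploit chance events that the adversary does not see. Chatterjee and Doyen [5] studied *one-sided* games, in which the system sees all states and actions. They state that non-elementary memory is necessary and sufficient for both positive and almost-sure winning. To our knowledge, the best computational lower bound has been the EXPTIME-hardness inherited from games with incomplete information [10], which leaves a non-elementary gap for both problems. In later work [6], they replace chance by a third player who helps the system. For a perfectly informed system, their decidability results cover reachability and safety, but not Büchi or parity objectives.

In this paper, we close these gaps. Our approach has a parallel in the work of Finkbeiner, Hahn, Hofmann, and Tentrup on HyperQPTL realizability [8, Sect. 4.2]. They replace quantified sequences by quantified traces, which is possible because a strategy tree has a branch for every input sequence. For their lower bound, they go in the other direction: quantified sequences spell out traces, and a single trace quantifier checks them against the tree.

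Passing from (1) to (2) is the same exchange, since $\exists u$ has to be absorbed into $\exists\pi$. In a game, however, the system must first produce the branches. We show that for almost-sure winning it only needs to produce *one* additional branch from every state, which can be tested in exponential time. For positive winning, branches can be used up. We let the adversary's action sequence spell out a computation and let the path $\pi$ check it. The branches then behave like counters with resets.

| Winning condition | One-sided games | Games with visible moves |
|---|---|---|
| positive reachability (Sect. 4.1) | ACKERMANN-complete | ACKERMANN-complete |
| three-player safety (Sect. 4.1) | ACKERMANN-complete | ACKERMANN-complete |
| almost-sure reachability, Büchi (Sect. 4.2) | EXPTIME-complete | 2EXPTIME-complete |
| three-player Büchi, co-Büchi (Sect. 4.3) | undecidable | undecidable |

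**Table 1.** The complexity of pure realizability.

Table 1 lists the results. Its right column allows arbitrary, even incomparable, observations of the state. We take two ideas from [5]: counting the paths that the adversary cannot distinguish, and using many such paths to imitate a randomized strategy.

Our memory bounds disagree with those of [5, abstract and Table 1], where non-elementary means a tower of exponentials. Doubly exponential memory suffices for almost-sure winning in one-sided games, so the lower bound stated there for this case does not hold. For positive winning, their lower bound stands, but no primitive recursive function is an upper bound. We therefore use no theorem of [5,6] and prove decidability from scratch.

Section 2 fixes the model, and Section 3 introduces a game that keeps track of branches. Section 4 proves the results in Table 1. Section 5 determines the memory requirements.

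## 2 Preliminaries

A *game* $G=(Q,q_0,A,B,\delta,s_1,s_2,T)$ has finite sets $Q$ of states, $A$ of system actions, and $B$ of adversary actions, an initial state $q_0$, and a target set $T\subseteq Q$. Each $\delta(q,a,b)$ is a probability distribution on $Q$. We write $p$ for the least positive transition probability.

A *step* is a tuple $e=(q,a,b,q')$ with $\delta(q,a,b)(q')>0$. During the step, the system receives the signal $s_1(e)\in Z_1$ and the adversary receives $s_2(e)\in Z_2$, where $Z_1$ and $Z_2$ are finite. A *path* is a sequence of consecutive steps from a given state.

The game has *visible moves* if $s_1(e)$ determines $b$. It is *one-sided* if $s_1(e)=e$. This is the class "player 1 perfect and player 2 partial" of [5]. The adversary is *blind* if $s_2$ is constant.

Strategies are pure, i.e., they are functions $\sigma\colon Z_1^*\to A$ and $\tau\colon Z_2^*\to B$. We identify the strategies of a blind adversary with words in $B^\omega$. The *residual* $\sigma_z$ is given by $\sigma_z(w)=\sigma(zw)$, and likewise for $\tau$. A *$\tau$-path* is a path on which the adversary follows $\tau$. On a *$(\sigma,\tau)$-path*, the system also follows $\sigma$. A strategy has *memory* $m$ if a Moore machine with $m$ states computes it.

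The *reachability*, *safety*, *Büchi*, and *co-Büchi* objectives ask that an infinite path be in $T$ at some time, always, infinitely often, and from some time on, respectively. From a state $q$, the strategy $\sigma$ wins

- *positively* if the objective has positive probability against every $\tau$,
- *almost surely* if it has probability 1 against every $\tau$,
- *possibly* if for every $\tau$ some $(\sigma,\tau)$-path from $q$ satisfies it.

A randomized adversary is a mixture of pure ones, so admitting it would not change the first two notions. Possible winning is the three-player problem of [6], in which a helper chooses the successor states once $\sigma$ and $\tau$ are fixed. For reachability, it coincides with positive winning.

For reachability we may make the states in $T$ absorbing, and for safety the states outside $T$. The new loops $e$ get $s_1(e)=e$ and a fixed signal from $Z_2$.

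We use the following compactness argument repeatedly. Suppose that for every $\tau$ some $(\sigma,\tau)$-path from $q$ visits $T$. The strategies $\tau$ with no such path of length at most $n$ form a decreasing sequence of closed subsets of the compact space $B^{Z_2^*}$. Their intersection is empty, so one of them is empty. For this $n$, we say that $\sigma$ *hits $T$ from $q$ within $n$ rounds*. It then does so with probability at least $p^n$ against every $\tau$. The same compactness argument applies to $\tau$-paths.

ACKERMANN is the class of problems solvable in time $\mathrm{Ack}(f(n))$ for some primitive recursive $f$. Hardness refers to primitive recursive reductions [11]. A sequence $v_0,v_1,\dots$ in $\mathbb N^d$ is *bad* if there are no $i<j$ with $v_i\le v_j$ componentwise.

**Proposition 1 ([7,11]).** *There is a primitive recursive $f$ such that every bad sequence in $\mathbb N^d$ in which the entries of each $v_i$ are at most $m^i$ has at most $\mathrm{Ack}(f(d+m))$ elements.*

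A *reset machine* has finitely many locations, finitely many counters over $\mathbb N$, and a finite set $\Delta$ of transitions between locations. Each transition increments, decrements, or resets one counter. A counter with value zero cannot be decremented. Runs begin in the initial location with all counters zero.

**Proposition 2 ([12]).** *For reset machines, it is ACKERMANN-hard to decide whether a given location is reachable, and also whether there is an infinite run.*

## 3 Branching as a Resource

We first illustrate why positive and almost-sure winning behave so differently.

*Example 1.* A game tosses $j$ coins, which only the system sees. The system must then guess $k$ successive bits chosen by a blind adversary. If $j\ge k$, it wins positively by playing the coins. If $j<k$, it loses: there are $2^j$ paths, and the adversary can refute at least half of the remaining ones with each bit.

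Now let $j=1$, and let the game restart after the $k$ guesses unless all were right. The system can collect the coins of $k$ attempts and spend them in the last one. By repeating this, it wins almost surely. Restarting can thus turn a lost game into a won one.

For the rest of this section, let $G$ have visible moves. We define the *token game* of $G$, a game of perfect information. A *position* is a finite family $v=(C_x)_{x\in X}$ of nonempty subsets of $Q$, whose members we call *tokens*. A token stands for one signal sequence of the system that is compatible with the adversary's view. Up to renaming, a position is a vector in $\mathbb N^d$ with $d=2^{|Q|}-1$. We write $[q]$ for the position with the single token $\{q\}$.

In a round, the system picks $\alpha\colon X\to A$, the adversary picks $b\in B$, and the system picks $o\in Z_2$. The next position $\mathit{succ}(v,\alpha,b,o)$ consists of the nonempty sets among

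$$C_{(x,z)}=\{q' \mid e=(q,\alpha(x),b,q')\text{ is a step},\ q\in C_x,\ s_1(e)=z,\ s_2(e)=o\}$$

for $x\in X$ and $z\in Z_1$. Let

$$\mathit{Pre}(U)=\{v\mid \exists\alpha\,\forall b\,\exists o.\ \mathit{succ}(v,\alpha,b,o)\in U\}.$$

Let $V_0$ be the set of positions with a token that meets $T$, and let $V_{n+1}=\mathit{Pre}(V_n)$.

**Lemma 1.** *A position $(C_x)_{x\in X}$ lies in $V_n$ iff there are strategies $(\sigma^x)_{x\in X}$ such that for every $\tau$ there are $x\in X$ and a $(\sigma^x,\tau)$-path of length $n$ from $C_x$ to $T$.*

*Proof.* We use induction on $n$. The case $n=0$ is the definition of $V_0$.

Suppose that $(\sigma^x)_x$ has the property for $v$ and $n+1$. Put $\alpha(x)=\sigma^x(\varepsilon)$, give each token $(x,z)$ the residual $\sigma^x_z$, and fix $b$. Assume that for every $o$ some strategy $\tau^o$ refutes the property of these residuals for $\mathit{succ}(v,\alpha,b,o)$ and $n$. Then the adversary refutes $(\sigma^x)_x$ by playing $b$ and continuing with $\tau^o$ after signal $o$. Hence the residuals have the property for some $o$, and $\mathit{succ}(v,\alpha,b,o)\in V_n$ by induction.

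Conversely, let $\alpha$ and $(o_b)_{b\in B}$ witness $v\in V_{n+1}$. For each $b$, induction gives strategies for the tokens $(x,z)$ of $\mathit{succ}(v,\alpha,b,o_b)$. Since $z$ determines $b$, no pair $(x,z)$ receives two strategies. Let $\sigma^x$ play $\alpha(x)$ and continue after signal $z$ with the strategy of $(x,z)$, if there is one. Given $\tau$ with $\tau(\varepsilon)=b$, we obtain a path of length $n$ from some $C_{(x,z)}$ to $T$ against $\tau_{o_b}$. The definition of $C_{(x,z)}$ provides a first step that extends it to the required path. ∎

Write $v\sqsubseteq v'$ if there is an injection $\iota$ from the tokens of $v$ to those of $v'$ with $C_x\subseteq C'_{\iota(x)}$. Write $k\cdot v$ for the disjoint union of $k$ copies of $v$.

**Lemma 2.** *If $k\cdot v\sqsubseteq v'$, then for every $\alpha$ there is an $\alpha'$ such that $k\cdot \mathit{succ}(v,\alpha,b,o)\sqsubseteq \mathit{succ}(v',\alpha',b,o)$ for all $b$ and $o$.*

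*Proof.* Let $\iota(j,x)$ be the image of the $j$th copy of $x$. Put $\alpha'(\iota(j,x))=\alpha(x)$, and map the $j$th copy of $(x,z)$ to $(\iota(j,x),z)$. ∎

With $k=1$, it follows that $\mathit{Pre}$ preserves upward closure under $\sqsubseteq$. Thus every $V_n$ is upward closed under $\sqsubseteq$, and in particular under the componentwise order. By Lemma 1, the sets $V_n$ increase with $n$ if $T$ is absorbing, and they decrease if $Q\setminus T$ is absorbing.

## 4 Pure Realizability

**Definition 1 (Pure Realizability).** *Given a game, an objective, and a winning mode, decide whether some pure strategy of the system wins from $q_0$.*

We divide the results into three groups, according to the winning condition.

### 4.1 Positive Reachability and Possible Safety

**Theorem 1.** *Positive reachability and possible safety are ACKERMANN-complete for games with visible moves. Hardness holds for one-sided games with a blind adversary.*

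The proof has two parts. We first bound the number of rounds that matter in the token game, and then simulate reset machines. Let $L$ be the bound of Proposition 1 for $d=2^{|Q|}-1$ and $m=\max(2,|B|,|Z_1|)$.

**Lemma 3.** *For either problem, with the appropriate states made absorbing, the system wins iff $[q_0]\in V_L$.*

*Proof.* *Reachability.* By compactness and Lemma 1, the system wins iff $[q_0]\in V_n$ for some $n$.

Every $v\in V_n$ has a subfamily in $V_n$ with at most $|B|^n$ tokens. For $n=0$, one token suffices. For $n+1$, choose such a subfamily in each of the $|B|$ successors that witness $v\in V_{n+1}$. Then keep only those tokens $x$ of $v$ for which some $(x,z)$ was chosen.

Suppose that $V_0\subsetneq V_1\subsetneq\dots\subsetneq V_L$. Pick $v_n\in V_n\setminus V_{n-1}$ for $0\le n\le L$, where $V_{-1}=\emptyset$. Since $V_{n-1}$ is upward closed, we may assume that $v_n$ has at most $|B|^n$ tokens. The sequence is bad, because $v_i\le v_j$ with $i<j$ would give $v_j\in V_i\subseteq V_{j-1}$. It has $L+1$ elements, which contradicts Proposition 1. Hence $V_n=V_{n+1}$ for some $n<L$, and the chain is constant from there on.

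*Safety.* A path now ends in $T$ iff it stays in $T$. If the system wins, then $[q_0]\in V_L$ by Lemma 1.

Conversely, unfold $[q_0]\in V_L$ into a tree of depth $L$ with one child for each $b$. A node at depth $i$ lies in $V_{L-i}\subseteq V_0$ and has at most $|Z_1|^i$ tokens. By Proposition 1, every branch contains a node that dominates one of its proper ancestors. Cut each branch at the first such node, and let $U$ be the upward closure under $\sqsubseteq$ of the nodes strictly above the cut. Then $[q_0]\in U\subseteq V_0$ and $U\subseteq\mathit{Pre}(U)$. By induction, $U\subseteq V_n$ for all $n$.

Let $S_n$ be the set of strategies that admit a safe path of length $n$ from $q_0$ against every $\tau$. These sets are closed and decreasing, and they are nonempty by Lemma 1. So some $\sigma$ lies in all of them. By König's lemma, it admits an infinite safe path against every $\tau$. ∎

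For the lower bound, let $M$ be a reset machine with $k$ counters. We define a one-sided game $G_M$ with a blind adversary. Its states are the locations of $M$, counter states $c_1,\dots,c_k$, and absorbing states $\top$ and $\bot$. It starts in the initial location. The actions are

$$A=\Delta\cup\{\mathit{pay}\},\qquad B=\Delta\cup\{\mathit{check}_1,\dots,\mathit{check}_k,\mathit{stop}\}.$$

In a location $\ell$, the first applicable rule determines the successor.

1. If $a$ is not a transition leaving $\ell$, go to $\bot$.
2. If $b=a$ and $a$ increments counter $i$, go to the target location of $a$ or to $c_i$, each with probability $1/2$.
3. If $b=a$, go to the target location of $a$.
4. If $a$ decrements counter $i$ and $b=\mathit{check}_i$, go to $\bot$.
5. Otherwise, go to $\top$.

In a counter state $c_i$, the rules are as follows.

6. If $a\ne\mathit{pay}$ and $b$ is a transition that does not reset counter $i$, stay in $c_i$.
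7. If $a=\mathit{pay}$ and $b=\mathit{check}_i$, go to $\top$.
8. Otherwise, go to $\bot$.

The adversary's word thus spells out what the system does on the *main path*, the one that stays in the locations. The paths waiting in $c_i$ represent the value of counter $i$. With $\mathit{check}_i$, the adversary claims that the main path decrements counter $i$ and that no waiting path pays for it. If either half of the claim is false, one path reveals this.

**Lemma 4.**

*(i) For every finite or infinite run $\rho$ of $M$, there is a $\sigma$ such that for every $\beta\in B^\omega$ some $(\sigma,\beta)$-path reaches $\top$ or follows the locations of $\rho$.*

*(ii) For every $\sigma$, there are $\beta\in B^\omega$ and a run $\rho$ of $M$ with the following properties. No $(\sigma,\beta)$-path reaches $\top$. Every $(\sigma,\beta)$-path that ends in a location follows a prefix of $\rho$. If $\rho$ is finite, all $(\sigma,\beta)$-paths of length $|\rho|+1$ end in $\bot$.*

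*Proof.* (i) Let $\rho=t_1t_2\cdots$. Regard each counter as a stack: an increment $t_j$ pushes $j$, a decrement pops, and a reset empties the stack. In round $j$, the strategy $\sigma$ plays $t_j$, with one exception. If the play is in a counter state that it entered in round $j'$, and $t_j$ pops $j'$, then $\sigma$ plays $\mathit{pay}$.

If $\rho$ is a prefix of $\beta$, the main path follows $\rho$. Otherwise, let $j$ be minimal with $\beta_j\ne t_j$. The main path enters $\top$ in round $j$, unless $t_j$ decrements some counter $i$ and $\beta_j=\mathit{check}_i$. In that case, let $j'$ be the index that $t_j$ pops. The path that entered $c_i$ in round $j'$ has neither paid nor been reset since then. It pays now and enters $\top$.

(ii) We construct $\beta$ letter by letter, with the following invariant. The word $\beta_1\cdots\beta_j$ is a run of $M$. Among the $(\sigma,\beta)$-paths of length $j$, none ends in $\top$, and exactly one ends in a location, namely the current location of the run. The number of those that end in $c_i$ is at most the current value of counter $i$.

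Since $\sigma$ is pure, its next action on each of these paths is determined. Let $a$ be its action on the main path.

- If $a$ is not a transition leaving the current location, put $\beta_{j+1}=\mathit{stop}$.
- If $a$ is such a transition, decrements counter $i$, and no path in $c_i$ pays, put $\beta_{j+1}=\mathit{check}_i$.
- Otherwise, put $\beta_{j+1}=a$.

In the first two cases all paths enter $\bot$, and we finish with $\rho=\beta_1\cdots\beta_j$. In the third case the invariant is preserved. Paths in counter states never branch. An increment adds one path to $c_i$, and a reset removes all of them. For a decrement, some path in $c_i$ pays, so the counter is positive and the number of paths in $c_i$ drops by at least one. If the third case always applies, let $\rho=\beta$. ∎

*Proof (of Theorem 1).* The condition in Lemma 3 can be checked by exploring the token game to depth $L$. This takes time elementary in $L$ and $|G|$, so both problems are in ACKERMANN.

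By Lemma 4, the system wins reachability for $T=\{\ell,\top\}$ positively in $G_M$ iff $\ell$ is reachable in $M$. It wins safety for $T=Q\setminus\{\bot\}$ possibly iff $M$ has an infinite run. Proposition 2 gives hardness. ∎

### 4.2 Almost-Sure Winning

**Theorem 2.** *Almost-sure reachability and almost-sure Büchi are EXPTIME-complete for one-sided games and 2EXPTIME-complete for games with visible moves.*

Theorem 1 makes it very hard to decide whether *one* state is positively winning. We first show that it is much easier to decide whether *all* states are. We then reduce almost-sure winning to that question.

For the next definition and the two lemmas after it, the game has visible moves and $T$ is made absorbing. A position *holds a state $r$ $k$ times* if $k\cdot[r]\sqsubseteq v$, that is, if at least $k$ of its tokens contain $r$.

**Definition 2.** *A state $q$ is* exposed *if for every $\tau$ some $\tau$-path from $q$ visits $T$. It is* doubling *if, in the token game from $[q]$, the system can force a position that lies in $V_0$ or holds some state twice.*

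Exposure is condition (1). We put

$$N=2^{|Q|},\qquad D=(|Q|+1)^{|Q|},\qquad H=(D|A|+1)N .$$

**Lemma 5.** *Both properties are decidable in exponential time. If $q$ is exposed, then for every $\tau$ there is a $\tau$-path of length $N$ from $q$ to $T$. If $q$ is doubling, then the system needs at most $D$ rounds.*

*Proof.* For exposure we use the subset construction [10]. Let $\mathit{post}(C,b,o)$ be the set of states reached from $C$ by steps with adversary action $b$ and adversary signal $o$. Let $E_0$ consist of the subsets of $Q$ that meet $T$, and let

$$E_{n+1}=\{C\mid\forall b\,\exists o.\ \mathit{post}(C,b,o)\in E_n\}.$$

Splitting $\tau$ into its first action and its residuals, as in Lemma 1, shows that $C\in E_n$ iff every $\tau$ has a $\tau$-path of length $n$ from $C$ to $T$. The chain increases and is constant from $N$ on. By compactness, $q$ is exposed iff $\{q\}\in E_N$.

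A position that holds no state twice consists of pairwise disjoint sets. There are at most $D$ such positions, each with at most $|A|^{|Q|}$ choices of $\alpha$. Doubling is therefore a finite reachability game of exponential size. An attractor strategy wins it without repeating a position. ∎

The next lemma carries out the exchange of $\exists u$ for $\exists\pi$.

**Lemma 6.** *Every state from which the system wins reachability positively is exposed and doubling. Conversely, if all states are exposed and doubling, then from every state some strategy hits $T$ within $H$ rounds.*

*Proof.* A positively winning state $q$ is exposed by definition. It is doubling because $[q]\in V_n$ for some $n$.

For the converse, consider a position that holds some state $r$ $k$ times. By Lemma 2, the system can run the doubling strategy of $r$ on $k$ copies of $[r]$ in parallel. Within $D$ rounds, it reaches $V_0$ or a position that holds some state $r'$ $2k$ times. The system does not control $r'$. However, $r'$ is doubling as well, so the argument can be repeated.

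Start from $[q]$. After at most $N|A|$ repetitions, the position lies in $V_0$ or holds some state $r$ at least $2^{N|A|}\ge|A|^N$ times. In the second case, assign each word $u\in A^N$ to its own token containing $r$, as a strategy that ignores all signals. Since $r$ is exposed, every $\tau$ has a $\tau$-path of length $N$ from $r$ to $T$. The system actions on this path form some word $u$, so the path is consistent with the strategy of the token for $u$. By Lemma 1, the position lies in $V_N$.

In both cases, the system forces $V_N$ within $DN|A|$ rounds. Hence $[q]\in V_H$, and Lemma 1 provides the strategy. ∎

We turn to the Büchi objective in a game $G$ with visible moves, where $T$ need not be absorbing. We use a fixed point over beliefs, as is customary for randomized strategies [2]. Let $\mathit{upd}(K,a,z)$ be the set of states reached from $K$ by steps with system action $a$ and system signal $z$. A *belief* is a nonempty set obtained from $\{q_0\}$ by such updates. In a one-sided game, all beliefs are singletons.

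Let $\mathcal F$ be a family of beliefs. An action $a$ is *safe* at $K\in\mathcal F$ if every nonempty $\mathit{upd}(K,a,z)$ lies in $\mathcal F$. The family is *closed* if each of its members has a safe action. A strategy is *$\mathcal F$-safe from $K$* if, starting with belief $K$, it always plays an action that is safe at the current belief.

For closed $\mathcal F$, we define a game $G_{\mathcal F}$ with visible moves. Its states are the pairs $(q,K)$ with $q\in K\in\mathcal F$, and its targets are the pairs with $q\in T$. In $(q,K)$, an unsafe action is first replaced by a fixed action that is safe at $K$. The game then performs a step of $G$, with the same probabilities and signals, and updates $K$.

The system can track $K$ and make the replacements itself. Hence the strategies of $G_{\mathcal F}$ from $(q,K)$ and the strategies of $G$ that are $\mathcal F$-safe from $K$ produce the same sets of paths from $q$.

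Let $\mathcal W$ be the family of beliefs $K$ that have a *witness*: a single strategy that wins the Büchi objective almost surely from all $q\in K$.

**Lemma 7.**

*(i) A witness for $K$ is $\mathcal W$-safe from $K$.*

*(ii) If $\mathcal F$ is closed and all states of $G_{\mathcal F}$ are exposed and doubling, then $\mathcal F\subseteq\mathcal W$.*

*Proof.* (i) Let $\sigma$ be a witness for $K$, and let $q'\in K'=\mathit{upd}(K,\sigma(\varepsilon),z)$. There is a step $(q,\sigma(\varepsilon),b,q')$ with $q\in K$ and system signal $z$. Suppose that some $\tau'$ makes $\sigma_z$ lose from $q'$ with positive probability. Then playing $b$ and continuing with $\tau'$ makes $\sigma$ lose from $q$ with positive probability. So $\sigma_z$ is a witness for $K'$, and the claim follows by induction.

(ii) Let $H$ be the bound for $G_{\mathcal F}$. For every state $(r,K')$ of $G_{\mathcal F}$, Lemma 6 gives a strategy $\sigma^{r,K'}$ that is $\mathcal F$-safe from $K'$ and hits $T$ from $r$ within $H$ rounds. For all $q,a,b$, fix a successor $\mathit{next}(q,a,b)$ of positive probability.

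The system plays in phases. A phase that starts with belief $\{q_1,\dots,q_m\}\in\mathcal F$ consists of $m$ blocks of $H$ rounds. For each $i$, the system maintains a guess $r_i$. It is initially $q_i$, and a round with actions $a,b$ replaces it by $\mathit{next}(r_i,a,b)$. The system can compute this because moves are visible. At the start of block $i$, let $K'$ be the current belief. If $r_i\in K'$, the system follows $\sigma^{r_i,K'}$ during the block. Otherwise, it plays any safe actions. The belief thus stays in $\mathcal F$.

Fix $\tau$ and any history up to the start of a phase. The current state is some $q_i$, and the adversary continues with a residual of $\tau$. Consider the continuation of $(i-1)H$ rounds in which chance always picks $\mathit{next}$. It ends in $r_i$, so $r_i\in K'$, and it can be extended to visit $T$ in block $i$. Hence every phase visits $T$ with conditional probability at least $p^{|Q|H}$. Almost surely, infinitely many phases do. ∎

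*Proof (of Theorem 2).* Reachability reduces to Büchi by making $T$ absorbing. We therefore prove the upper bounds for Büchi and the lower bounds for reachability.

*Upper bounds.* Start with the family $\mathcal F$ of all beliefs, and apply the following rules as long as possible.

1. If some $K\in\mathcal F$ has no safe action, remove $K$.
2. If $\mathcal F$ is closed and some state $(q,K)$ of $G_{\mathcal F}$ is not exposed or not doubling, remove $K$.

The rules preserve $\mathcal W\subseteq\mathcal F$. Indeed, a witness for $K\in\mathcal W$ is $\mathcal F$-safe by Lemma 7(i). So $K$ has a safe action, and for closed $\mathcal F$ the witness wins reachability positively from every $(q,K)$. By Lemma 6, these states are exposed and doubling.

On termination, Lemma 7(ii) gives $\mathcal F=\mathcal W$, and we accept iff $\{q_0\}\in\mathcal F$. There are at most $2^{|Q|}$ removals, and $G_{\mathcal F}$ has at most $|Q|2^{|Q|}$ states. By Lemma 5, the running time is doubly exponential. For one-sided games both numbers are at most $|Q|$, and the running time is exponential.

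*Lower bounds.* Consider an alternating Turing machine with binary branching and space bound $S$, all of whose computations halt. Following Reif [10], we build a game $R$ in which the system has no choices.

The adversary writes successive configurations letter by letter and selects the existential transitions. Chance selects the universal transitions and signals them to the adversary. The game counts positions and checks the first configuration. Chance may also secretly store a position and the three letters around it, and the game then checks the corresponding letter of the next configuration. An error or a rejecting configuration leads to $T$, and accepting configurations repeat forever.

Every wrong configuration is detected on some path. Hence the adversary can avoid $T$ on all paths iff the machine accepts. For a fixed machine, a state of $R$ consists of $O(\log S)$ bits.

For polynomial $S$, we write $R$ down explicitly and make it one-sided. The system gets one additional action, which restarts the game and is signalled to the adversary. If the machine accepts, the adversary replays its safe strategy after each restart, and $T$ is never visited. Otherwise, compactness gives an $n$ such that $T$ is hit within $n$ rounds, and restarting every $n$ rounds wins almost surely. This proves EXPTIME-hardness [4].

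For exponential $S$, a step of $R$ is computed by a polynomial-size circuit of fan-in two. Its inputs are the state bits, the adversary's action, and a constant number of random bits. Its outputs are the new state bits, the adversary's signal, and a flag for $T$. We let the system evaluate this circuit.

At each start or restart, chance secretly selects a gate $g$, possibly an input gate. A step of $R$ is simulated in a fixed number of rounds. First, the system may restart. If it does not, it is shown the adversary's action and the random bits, and it announces the values of all gates, one per round. The game stores the announced signal and flag, together with the constantly many values needed to check $g$:

- An inner gate must agree with its announced predecessors.
- An input gate for the action or a random bit must have its true value.
- An input gate for a state bit must equal the corresponding output announced in the previous step, or the initial value in the first step.

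After the announcements, a failed check leads to a losing sink. Otherwise, a raised flag leads to the target, and if the flag is not raised, the announced signal is passed to the adversary. Apart from restarts, the adversary observes nothing else. This game has polynomial size and visible moves.

No signal depends on $g$ until a check fails. The first false evaluation violates the condition of some gate, and with positive probability that gate is $g$. An almost-surely winning strategy must therefore announce the true values. With true announcements, the game is $R$ with restarts. This proves 2EXPTIME-hardness [4]. ∎

### 4.3 Possible Büchi and Co-Büchi Winning

The game $G_M$ also shows that decidability of the three-player problem does not extend to parity objectives.

**Theorem 3.** *Possible Büchi and possible co-Büchi winning are undecidable, even for one-sided games with a blind adversary.*

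*Proof.* We use the budget technique for lossy counters [9]. Given a deterministic two-counter machine $P$ that starts with empty counters, we build a reset machine $M$ with counters $x_1,x_2$, a clock $y$, and a budget $u$.

In its initial location, $M$ increments $u$ arbitrarily often. It may then leave this location for good and simulate $P$. Every simulated instruction moves one unit from $u$ to $y$. In addition, an increment of $x_i$ takes a unit from $u$, and a decrement returns one. The zero branch of a test may always be taken, and it resets the tested counter. At the halting instruction, $M$ may move units from $x_1,x_2,y$ back to $u$. It then resets these three counters and starts the simulation again. Let $F$ contain all locations except the initial one.

If $P$ halts, a large enough budget yields an infinite run that enters $F$. Conversely, take an infinite run that enters $F$. Measured between instructions, the sum of the counters no longer grows, so it is eventually constant. From then on, only empty counters are reset. The clock is bounded by the sum, and the units to be moved back are finitely many, so the simulation starts again infinitely often. A sufficiently late simulation is therefore faithful and reaches the halting instruction.

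Now consider $G_M$ with $T=F\cup\{\top\}$. If $M$ has an infinite run that enters $F$, Lemma 4(i) gives a strategy that wins both objectives possibly. Otherwise, take any $\sigma$ and the word $\beta$ from Lemma 4(ii). No path reaches $\top$, and no path returns to a location from a counter state or from $\bot$. A path that visits $T$ infinitely often would thus follow an infinite run that enters $F$. So $\sigma$ wins neither objective. ∎

*Remark on Observations.* The strategy in Lemma 4(i) depends only on the states visited. The lower bounds in Theorems 1 and 3 therefore also hold under the convention that a perfectly informed system sees states but not actions.

## 5 Memory Requirements

The sizes of winning strategies differ as much as the complexities do.

**Theorem 4.** *In one-sided reachability games, the following hold.*

*(i) For positive winning, Ackermannian memory suffices, and no primitive recursive bound does.*

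*(ii) For almost-sure winning, doubly exponential memory is sufficient and in general necessary.*

*Proof.* (i) By Lemmas 1 and 3, it suffices to store the first $L$ signals. For the lower bound, note that the product of a game with a Moore machine is a game in which the system has no choices. The machine wins positively iff the initial state of the product is exposed, which takes exponential time to check. A primitive recursive memory bound would thus give a primitive recursive algorithm by enumeration, contradicting Theorem 1.

(ii) In a one-sided game, each phase of the strategy in Lemma 7(ii) has $H$ rounds, and $H$ is singly exponential in $|G|$. It suffices to store the first state of the phase and the signals received since then. This takes at most $|Q|(|Z_1|+1)^H$ memory states.

For the lower bound, we use a game with $2n+3$ states: two coin states, one of which is initial, the pairs $(i,y)\in\{1,\dots,n\}\times\{0,1\}$, and an absorbing target $\top$. The system's actions are $0$, $1$, and $\mathit{start}$. The adversary's actions are the pairs $(j,c)\in\{1,\dots,n\}\times\{0,1\}$.

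In a coin state, the actions $0$ and $1$ lead to a uniformly random coin state. The action $\mathit{start}$ leads to $(i,0)$ for a uniformly random $i$. The adversary observes only when such a start occurs. In $(i,y)$, with system action $a$, the first applicable rule is used.

1. If $i<j$ and $y=0$, or $i=j$ and $y=1$, go to $\top$.
2. If $a\ne c$, go to the initial state.
3. Go to $(i,1-y)$ if $i\le j$, and to $(i,y)$ otherwise.

Branch $i$ stores bit $i$ of a binary counter, and $j$ claims to be its lowest zero bit. After a start, the adversary can make exactly $2^n-1$ correct claims in a row.

The system wins almost surely as follows. It tosses $2^n$ coins, starts, and plays the outcomes. If it has not left the counter by then, it leaves by playing $\mathit{start}$. It then repeats the procedure. In each attempt, with probability at least $2^{-2^n}/n$, the coins match the adversary's bits $c$ and branch $i$ detects the first false claim.

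Now let $\sigma$ have memory $m$ with $nm<2^{2^n-1}$. Just after a start, there are at most $nm$ possible pairs of game state and memory state, and each evolves deterministically while it remains in the counter. The adversary makes correct claims and picks each $c$ so that at most half of the remaining pairs match it. No pair survives $2^n-1$ rounds. By playing this word after every start, the adversary avoids $\top$ forever. Hence winning requires memory at least $2^{2^n-1}/n$. ∎

## 6 Conclusion

We determined the complexity of pure strategies against a partially informed adversary. The exchange between quantified sequences and branches, which is free in HyperQPTL synthesis, has a cost in games, and that cost depends on the winning mode. For positive winning, branches act as reset counters, and the problem is ACKERMANN-complete. For almost-sure winning, a single doubling step can be iterated, and the problem is EXPTIME-complete. Both problems remain decidable for arbitrary observations of the state if the adversary's moves are visible. With a helper in place of chance, reachability and safety are ACKERMANN-complete, while Büchi and co-Büchi objectives are undecidable.

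Our algorithms do not cover games in which the adversary's moves are hidden, and we have not implemented them. Since the exposure and doubling tests are monotone fixed points over finite domains, the almost-sure algorithm is a natural candidate for a symbolic implementation.

## References

1. Abdulla, P.A., Čerāns, K., Jonsson, B., Tsay, Y.-K.: General decidability theorems for infinite-state systems. LICS (1996)
2. Bertrand, N., Genest, B., Gimbert, H.: Qualitative determinacy and decidability of stochastic games with signals. J. ACM 64(5) (2017)
3. Carayol, A., Löding, C., Serre, O.: Pure strategies in imperfect information stochastic games. Fundam. Inform. 160(4), 361–384 (2018)
4. Chandra, A.K., Kozen, D., Stockmeyer, L.J.: Alternation. J. ACM 28(1) (1981)
5. Chatterjee, K., Doyen, L.: Partial-observation stochastic games: How to win when belief fails. LICS (2012) and ACM Trans. Comput. Log. 15(2) (2014). Cited after arXiv:1107.2141
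6. Chatterjee, K., Doyen, L.: Games with a weak adversary. ICALP (2014). arXiv:1404.5453
7. Figueira, D., Figueira, S., Schmitz, S., Schnoebelen, Ph.: Ackermannian and primitive-recursive bounds with Dickson's lemma. LICS (2011)
8. Finkbeiner, B., Hahn, C., Hofmann, J., Tentrup, L.: Realizing ω-regular hyperproperties. CAV (2020). arXiv:2101.07161
9. Mayr, R.: Undecidable problems in unreliable computations. Theor. Comput. Sci. 297 (2003)
10. Reif, J.H.: The complexity of two-player games of incomplete information. J. Comput. Syst. Sci. 29(2) (1984)
11. Schmitz, S.: Complexity hierarchies beyond elementary. ACM Trans. Comput. Theory 8(1) (2016)
12. Schnoebelen, Ph.: Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. MFCS (2010)
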